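\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\comp}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\NZ}{{\sf Nonzero}}
\newcommand{\NT}{{\sf Nontriv}}
\newcommand{\Prp}{{\sf Proper}}
\newcommand{\lm}{\leq_{\sf m}}
\newcommand{\lc}{\leq_{\sf c}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title[Natural Decision Problems]{Natural Decision Problems:\\ Rigidity and Universality under Realizability}
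\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study natural decision problems under realizability-theoretic many-one reducibility.
We show that the degree of the $\Sigma_2$ problem ``is this module nonzero?''\ encodes the ring of scalars: if $R$ is commutative, or just Dedekind-finite, then the problem for $R$ reduces to the problem for $S$ exactly when there is a computable ring homomorphism $S\to R$.
It follows that problems about modules over finite rings realize every countable partial order.
The continuous version of the reducibility, on $\Sigma_2$ formulas over Cantor space, is a complete analytic quasi-order, and it is so already on problems about vector spaces.
We also show that nontriviality of groups is complete for no quantifier-pattern, and is strictly harder than nontriviality of abelian groups.
\end{abstract}

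\maketitle

\section{Introduction}

Classical degree theory leaves little room for natural problems.
The many-one degrees contain every countable partial order, yet the arithmetical problems met in practice are complete for some level of a standard hierarchy.
Kihara and Montalb\'an \cite{KM18} turned this experience into a theorem.
If ``natural'' is understood as in the uniform Martin conjecture, then under determinacy the natural many-one degrees are ordered like the Wadge degrees \cite{Wad83}.
In particular, they are well-founded, and no three of them are pairwise incomparable.

To obtain a finer measure, Kihara \cite{Kih1,Kih2} proposed to compare formulas together with their witnesses, using the computable analogue of Levin's reducibility \cite{Lev73}.

\begin{definition}[see Definition \ref{def:red} for details]
We write $\varphi\lm\psi$ if instances of $\varphi$ can be computably translated into instances of $\psi$ in such a way that witnesses can be computably carried across in both directions.
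We write $\varphi\lc\psi$ if this can be done continuously.
\end{definition}

Kihara showed that this separates natural problems of the same classical degree.
Many of his examples are complete for a {\em quantifier-pattern}, that is, a word in $\exists,\forall,\exists^\infty,\forall^\infty$.
The patterns have three degrees at the level $\Sigma_2$, three at $\Sigma_3$ and five at $\Pi_3$, and a few examples, such as disconnectedness of graphs, fall between them.
Earlier, in intuitionistic analysis, Veldman \cite{Vel09} had built infinite hierarchies of $\Sigma^0_2$ sets by iterating operations such as disjunction.
These results leave open the basic question about the new measure.
Do the natural problems again form a tame order, perhaps a well-quasi-order, or can they be ordered in arbitrarily complicated ways?

We answer this question with a problem from elementary algebra.
For a ring $R$, let $\NZ_R$ ask whether an $R$-module, given by generators and relations, is nonzero; a witness is a nonzero element.
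Equivalently, it asks whether a given linear map is not onto, and a witness is a vector outside the range.
Classically, this problem is $\Sigma_2$-complete for every $R\neq0$.
Recall that $R$ is {\em Dedekind-finite} if $ab=1$ implies $ba=1$.
Commutative rings, finite rings, Noetherian rings and division rings have this property.

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be countable rings, with $R$ Dedekind-finite. Then
\[\NZ_R\lc\NZ_S\iff\mbox{there is a ring homomorphism }S\to R.\]
If $R$ and $S$ are computable, then $\NZ_R\lm\NZ_S$ iff there is a computable ring homomorphism $S\to R$.
\end{theorem}

For instance, a finite field or a number field $F$ is determined up to isomorphism, among such fields, by the degree of $\NZ_F$.
We prove a more general result (Theorem \ref{thm:linear}), in which $\NZ_S$ is replaced by the nontriviality problem $\NT(\V)$ of any variety $\V$ of groups with operators.
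Our further results are as follows.
\begin{itemize}
\item Every countable partial order is realized by problems $\NZ_R$ with $R$ finite and commutative (Theorem \ref{thm:universal}).
\item On $\Sigma_2$ formulas over Cantor space, $\lc$ is a complete analytic quasi-order, and it remains complete on the problems $\NZ_F$ with $F$ a field (Theorem \ref{thm:analytic}). Thus these natural problems are ordered in as complicated a way as all such formulas together.
\item The same order appears among problems that are natural in the sense of the uniform Martin conjecture (Corollary \ref{cor:cone}).
\item Reducibility between the nontriviality problems of finitely axiomatized varieties is undecidable (Corollary \ref{cor:H10}).
\item Universality holds at each level $\Sigma_n$ for $n\geq2$ and $\Pi_n$ for $n\geq3$ (Theorem \ref{thm:higher}). It fails at $\Pi_2$, where $\lc$ is Wadge reducibility.
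\end{itemize}

Kihara \cite[Section 5]{Kih2} also asks for the exact quantifier-patterns of natural problems about groups, referring to \cite{BCR20,Shp10}.
We show that nontriviality of groups has none.
It lies strictly between $\forall^\infty\forall$ and $\exists\forall$, and strictly above nontriviality of abelian groups.
Moreover, the problems for groups of exponent $n$ are ordered by divisibility of $n$.
Figure \ref{fig} shows a small part of the picture.
We do not address the questions in \cite{Kih2} on counting and comparing the patterns themselves.

\begin{figure}[t]
\[
\xymatrix@R=10pt@C=14pt{
&{\sf DisConn}&\\
&\NT({\rm Grp})\ar[u]&\\
&\NT({\rm Ab})\ar[u]&\\
\NZ_{\F_2}\ar[ur]&\NZ_{\F_3}\ar[u]&\NZ_{\Q}\ar[ul]\\
\NZ_{\F_4}\ar[u]&\NZ_{\F_9}\ar[u]&\NZ_{\Q(i)}\ar[u]\\
&\comp{\forall^\infty\forall}\ar[ul]\ar[u]\ar[ur]&
}
\]
\caption{Some classically $\Sigma_2$-complete problems. The only reductions are those given by directed paths.}\label{fig}
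\end{figure}

The proof has two steps.
First, a reduction between problems about presented structures exists iff there is a certain pair of maps between the free structures, which we call a {\em reflection}.
The name is borrowed from a similar construction of Barto, Opr\v{s}al and Pinsker \cite{BOP18}.
Second, although the maps in a reflection need not respect any operation, a reflection out of a free module yields a linear interpretation of the operations on the other side.
This step is in the spirit of the fundamental theorem of projective geometry and its versions for morphisms \cite{Fau02,Fau04}, which Guichard \cite{Gui83} used in the study of c.e.\ subspaces.
Here no preservation of lines is assumed; we derive it from the reduction, and the proof is self-contained.

\section{Basic definitions}

\subsection{Realizability}
We follow \cite{Kih2} for quantifier-patterns and for Kleene's notion of witness, and we write $\comp{\bar{\sf Q}}$ for a complete formula of the pattern $\bar{\sf Q}$.
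An instance of a formula is an element $x\in\om^\om$.
We allow decidable matrices, since a computation can be absorbed into the innermost quantifier.
A witness for a true $\Pi_2$ formula can be computed from the instance.
Hence a witness for $\exists n\,\theta(n,x)$, where $\theta$ is $\Pi_1$ or $\Pi_2$, is identified with the number $n$.

\begin{definition}[\cite{Kih1,Kih2}]\label{def:red}
We write $\varphi\lm\psi$ if there are a computable $\eta\colon\om^\om\to\om^\om$ and partial computable $r_-,r_+$ such that, for every $x$:
\begin{enumerate}
\item if $\alpha$ is a witness for $\varphi(x)$, then $r_-(\alpha,x)$ is a witness for $\psi(\eta(x))$;
\item if $\beta$ is a witness for $\psi(\eta(x))$, then $r_+(\beta,x)$ is a witness for $\varphi(x)$.
\end{enumerate}
In particular, $\varphi(x)$ holds iff $\psi(\eta(x))$ holds.
If $\eta,r_-,r_+$ are only required to be continuous, we write $\varphi\lc\psi$.
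\end{definition}

\begin{fact}[\cite{Kih1,Kih2}]\label{fact:patterns}
The $\Sigma_2$ patterns have exactly the three degrees $\comp{\forall^\infty}<_{\sf m}\comp{\forall^\infty\forall}<_{\sf m}\comp{\exists\forall}$.
The formula ${\sf Bdd}(x)\equiv\exists k\forall t.\ x(t)\leq k$ is $\forall^\infty\forall$-complete.
\end{fact}

\noindent{\em Conventions.}
Rings have an identity, homomorphisms preserve it, and modules are left modules.
In statements about $\lm$, all algebraic data are assumed to be effective.
In statements about $\lc$, they are arbitrary countable data, which the formulas use as parameters.
Since a continuous map is computable in some oracle, the continuous versions follow by relativizing the proofs.
For effective data, our non-reducibility proofs use only computable instances, so it does not matter whether instances are required to be computable.

\subsection{Presented structures}

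\begin{definition}
A {\em closure space} is a nonempty countable set $X$ with an extensive, monotone and idempotent operator $\cl$ on its subsets, such that $\cl(W)$ is the union of the closures of the finite subsets of $W$.
It is {\em effective} if $X$ is a computable subset of $\om$ and the relation $u\in\cl(W)$, for finite $W$, is c.e.
\end{definition}

An instance $x$ enumerates the set $E_x=\{u\in X:\exists s.\ x(u,s)\neq0\}$.
We consider the $\exists\forall$-formula
\[\Prp_X(x):\quad\exists u\in X.\ u\notin\cl(E_x).\]
Its witnesses are the elements outside $\cl(E_x)$.
An enumeration can be delayed, so every subset of $X$ is enumerated by instances that begin with arbitrarily many zeros.

\begin{example}
For a ring $R$, let $V_R$ be the free $R$-module with basis $v_0,v_1,\dots$, and let $\cl(W)$ be the submodule generated by $W$.
We define $\NZ_R=\Prp_{V_R}$.
\end{example}

\begin{example}
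In this article, a {\em variety} is a variety of groups with operators in the sense of Higgins \cite{Hig56}.
It is given by a countable signature containing $+,-,0$ and a set of identities which imply the group axioms for $+$ and the equation $o(0,\dots,0)=0$ for each operation $o$.
The operation $+$ need not be commutative.
The variety is effective if the signature is computable and the set of identities is c.e.
Groups, abelian groups, Lie rings and $S$-modules are examples.

Let $T_\V$ be the set of terms of a variety $\V$ in the generators $z_0,z_1,\dots$.
Put $t\in\cl(W)$ if $t=0$ holds in the $\V$-algebra presented by these generators and the relations $w=0$ for $w\in W$.
We define $\NT(\V)=\Prp_{T_\V}$.
\end{example}

For the variety of $S$-modules, terms and vectors can be translated into each other, so its nontriviality problem is equivalent to $\NZ_S$.
In particular, $\NT({\rm Ab})\equiv_{\sf m}\NZ_\Z$.

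\subsection{Reflection}

\begin{definition}
A {\em reflection} from a closure space $X$ to a closure space $Y$ is a pair of maps $f\colon X\to Y$ and $g\colon Y\to X$ such that, for all $u\in X$ and $W\subseteq Y$,
\[f(u)\in\cl(W)\implies u\in\cl(g[W]).\]
\end{definition}

It is enough to check this condition for finite $W$.

\begin{theorem}\label{thm:reflection}
$\Prp_X\lm\Prp_Y$ iff there is a computable reflection from $X$ to $Y$.
Likewise, $\Prp_X\lc\Prp_Y$ iff there is a reflection from $X$ to $Y$.
\end{theorem}

\begin{proof}
($\Leftarrow$)
Let $\eta(x)$ enumerate $W=g^{-1}[\cl(E_x)]$.
If $u\notin\cl(E_x)$, then $u\notin\cl(g[W])$, so $f(u)\notin\cl(W)$.
If $w\notin\cl(W)$, then $w\notin W$, so $g(w)\notin\cl(E_x)$.
Thus we can take $r_-=f$ and $r_+=g$.

($\Rightarrow$)
Let $\eta,r_-,r_+$ be a reduction.
We read off $f$ and $g$ at the instance $0^\infty$, which enumerates nothing.
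To compute $f(u)$, search in parallel for a value $r_-(u,0^\infty)\in Y$ and for a verification of $u\in\cl(\emptyset)$.
To compute $g(w)$, search in parallel for a value $r_+(w,0^\infty)\in X$ and for a verification of $w\in\cl(E_{\eta(0^\infty)})$.
In each case, return the value if it is found first, and a fixed default element otherwise.
Both searches terminate, because $r_-$ and $r_+$ are defined on witnesses.

Let $W\subseteq Y$ be finite and $u\notin\cl(g[W])$.
Then $u\notin\cl(\emptyset)$, so $f(u)=r_-(u,0^\infty)$.
The computations of $f(u)$ and of $g(w)$ for $w\in W$ read only some initial segment $0^N$ of the instance.
Choose $x$ extending $0^N$ with $E_x=g[W]$.
Then $u$ is a witness for $x$, and so $f(u)=r_-(u,x)\notin\cl(E_{\eta(x)})$.

We claim that every $w\in W$ belongs to $\cl(E_{\eta(x)})$.
If the search for $g(w)$ ended with a verification, then that verification is also valid for $x$.
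Otherwise $r_+(w,x)=g(w)\in E_x$ is not a witness for $x$, so $w$ is not a witness for $\eta(x)$.
This proves the claim, and hence $f(u)\notin\cl(W)$.
\end{proof}

One can also pose these problems on $\om$, as in classical computability theory.
In the {\em index version} of $\Prp_X$, an instance is an index $e$ of a c.e.\ set $E_e\subseteq X$, and a witness is an element outside $\cl(E_e)$.
Reductions are defined as before, except that $\eta,r_-,r_+$ now act on indices and may depend on them in any computable way.

\begin{prop}\label{prop:index}
Let $X,Y$ be effective, and suppose that the relation $u\in\cl(W)$, for finite $W$, is decidable in $X$.
Then the index version of $\Prp_X$ reduces to that of $\Prp_Y$ iff there is a computable reflection from $X$ to $Y$.
\end{prop}

\begin{proof}
A reflection gives a reduction as before.
Conversely, given a reduction and an index $e$, define partial maps $f,g$ by the searches above, with $e$ in place of $0^\infty$.
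By the recursion theorem, choose $e$ such that $E_e$ behaves as follows.
It searches for $u$ and a finite $W$ such that $f(u)$ and $g[W]$ are defined, $f(u)\in\cl(W)$, and $u\notin\cl(g[W])$.
When the first such pair is found, it enumerates $g[W]$; it enumerates nothing else.

Suppose that a pair is found.
Then $u$ is a witness for $e$, so $f(u)\notin\cl(E_{\eta(e)})$.
As in the previous proof, $W\subseteq\cl(E_{\eta(e)})$, which contradicts $f(u)\in\cl(W)$.
So no pair is found and $E_e=\emptyset$.
Then $f$ and $g$ are total, and they form a reflection.
\end{proof}

\section{Natural problems}

\subsection{Modules: Rigidity}

\begin{definition}
A {\em linear model} of a variety $\V$ over a ring $R$ assigns to each $k$-ary operation symbol $o$ a tuple $(\rho_1,\dots,\rho_k)\in R^k$ so that every $R$-module, with the operations
\[o(u_1,\dots,u_k)=\rho_1u_1+\dots+\rho_ku_k,\]
belongs to $\V$.
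It is {\em computable} if this assignment is computable.
\end{definition}

The symbol $0$ is interpreted by the empty sum, so the identities $z+0=z=0+z$ force $+$ to be the addition of the module.
Consequently, the linear models of the variety of $S$-modules over $R$ are exactly the ring homomorphisms $S\to R$.
Theorem \ref{thm:main} is therefore a special case of the following.

\begin{theorem}\label{thm:linear}
Let $R$ be a Dedekind-finite ring and $\V$ a variety.
Then $\NZ_R\lm\NT(\V)$ iff $\V$ has a computable linear model over $R$.
Likewise, $\NZ_R\lc\NT(\V)$ iff $\V$ has a linear model over $R$.
\end{theorem}

Dedekind-finiteness enters only through the next lemma.

\begin{lemma}\label{lem:exchange}
Let $R$ be Dedekind-finite, and let $U\subseteq V_R$ be a submodule whose elements all have $j$th coordinate $0$.
If $v_j\in U+Ru$, then the $j$th coordinate $c$ of $u$ is a unit, and $u=c(v_j+u')$ for some $u'\in U$.
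\end{lemma}

\begin{proof}
Write $v_j=u''+bu$ with $u''\in U$.
Comparing $j$th coordinates gives $bc=1$.
Hence $cb=1$ and $u=c(v_j-u'')$.
\end{proof}

For a term $t$, let $\var(t)$ be the set of all $i$ such that $z_i$ occurs in $t$.
Note that $t\in\cl\{z_i:i\in\var(t)\}$, since every operation preserves $0$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $R$ be Dedekind-finite, and let $\gamma\colon T_\V\to V_R$ be any map such that, for all $i$ and $W$,
\begin{equation}\label{eq:star}
z_i\in\cl(W)\implies v_i\in\cl(\gamma[W]).
\end{equation}
Then, after replacing each $v_i$ by a unit multiple of itself, there is a linear model of $\V$ over $R$ with the following property.
If $h(t)\in V_R$ is the value of $t$ in this model under $z_i\mapsto v_i$, then $\gamma(z_j-t)$ is a unit multiple of $v_j-h(t)$ for every $j\notin\var(t)$.
The model is computable if $R$ and $\gamma$ are.
\end{lemma}

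\begin{proof}
Call a term $y$ {\em solvable for $z_j$} if $j\in\var(y)$ and
\[z_j\in\cl\big(\{y\}\cup\{z_i:i\in\var(y),\ i\neq j\}\big).\]
Call it {\em solvable} if it is solvable for some generator.
If $j\notin\var(t)$, then $z_j-t$ is solvable for $z_j$, and also for every generator for which $t$ is solvable.

\medskip
\noindent{\em Step 1. If $y$ is solvable for $z_j$, then the support of $\gamma(y)$ is contained in $\var(y)$, and its $j$th coordinate is a unit.}

Since $z_i\in\cl\{z_i\}$, condition (\ref{eq:star}) and Lemma \ref{lem:exchange} with $U=0$ show that $\gamma(z_i)$ is a unit multiple of $v_i$.
So (\ref{eq:star}) gives $v_j\in U+R\gamma(y)$, where $U$ is generated by the $v_i$ with $i\in\var(y)\setminus\{j\}$.
Now apply Lemma \ref{lem:exchange} again.

\medskip
\noindent{\em Step 2. If $y,y_1,\dots,y_k$ are solvable and $y\in\cl\{y_1,\dots,y_k\}$, then $\gamma(y)$ belongs to $\cl\{\gamma(y_1),\dots,\gamma(y_k)\}$.}

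Choose a generator $z_n$ occurring in none of these terms, and put $y'=z_n-y$.
Then
\[z_n\in\cl\{y,y'\}\qquad\mbox{and}\qquad z_n\in\cl\{y_1,\dots,y_k,y'\}.\]
By Step 1, the vectors $\gamma(y),\gamma(y_1),\dots,\gamma(y_k)$ have $n$th coordinate $0$.
Applying (\ref{eq:star}) and Lemma \ref{lem:exchange} to each of the two memberships, we get
\[\gamma(y')=c\,(v_n+a\gamma(y))=c\,(v_n+u'),\]
where $c$ is a unit, $a\in R$, and $u'\in\cl\{\gamma(y_1),\dots,\gamma(y_k)\}$.
Hence $a\gamma(y)=u'$.
Let $y$ be solvable for $z_j$.
Then so is $y'$, and by Step 1 the $j$th coordinates of both $\gamma(y)$ and $\gamma(y')$ are units.
It follows that $a$ is a unit, and $\gamma(y)=a^{-1}u'$.

\medskip
\noindent{\em Step 3. Normalization.}

For $j\notin\var(t)$, Step 1 shows that $\gamma(z_j-t)$ is a unit multiple of $v_j-h_j(t)$ for a unique vector $h_j(t)$ supported in $\var(t)$.
If $i\neq j$, then $z_j-z_i$ is also solvable for $z_i$, so $h_j(z_i)=a_{ji}v_i$ for a unit $a_{ji}$.
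Replace $v_i$ by $a_{0i}v_i$ for every $i\geq1$.
Condition (\ref{eq:star}) is unaffected.
So everything above holds for the new basis, and now $a_{0i}=1$ for all $i\geq1$.

For $i\neq j$ we have $z_j-z_i\in\cl\{z_0-z_k:k\in\{i,j\}\setminus\{0\}\}$.
By Step 2, $v_j-a_{ji}v_i$ is a linear combination of vectors $v_0-v_k$, so its coordinates add up to $0$.
Thus $a_{ji}=1$; that is, $h_j(z_i)=v_i$.

\medskip
\noindent{\em Step 4. Construction of the model.}

We apply Step 2 three times.
Each time we obtain a linear dependence, and we apply to it an endomorphism of $V_R$ that fixes all basis vectors not mentioned.

(a) Let $j,k\notin\var(t)$ be distinct.
Since $z_k-t\in\cl\{z_k-z_j,\ z_j-t\}$, we have
\[v_k-h_k(t)\in\cl\{v_k-v_j,\ v_j-h_j(t)\}.\]
The endomorphism sending both $v_j$ and $v_k$ to $h_j(t)$ kills the two vectors on the right.
It sends the vector on the left to $h_j(t)-h_k(t)$, so $h_j(t)=h_k(t)$.
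We write $h(t)$ for this common value.
It is supported in $\var(t)$, and $h(z_i)=v_i$.

(b) Let $t=t'$ be an identity of $\V$, and let $j\notin\var(t)\cup\var(t')$.
Then $z_j-t'\in\cl\{z_j-t\}$, so $v_j-h(t')\in\cl\{v_j-h(t)\}$.
Sending $v_j$ to $h(t)$ gives $h(t)=h(t')$.

(c) Let $o$ be a $k$-ary operation symbol and let $s_1,\dots,s_k$ be terms.
Choose distinct indices $j,j_1,\dots,j_k>k$ that lie in no $\var(s_l)$, and write
\[h(o(z_{j_1},\dots,z_{j_k}))=\rho_1v_{j_1}+\dots+\rho_kv_{j_k}.\]
We have
\[z_j-o(s_1,\dots,s_k)\in\cl\{z_j-o(z_{j_1},\dots,z_{j_k}),\ z_{j_1}-s_1,\ \dots,\ z_{j_k}-s_k\}.\]
Hence $v_j-h(o(s_1,\dots,s_k))$ is a linear combination of $v_j-\sum_l\rho_lv_{j_l}$ and the vectors $v_{j_l}-h(s_l)$.
These are all killed by sending $v_{j_l}$ to $h(s_l)$ and $v_j$ to $\sum_l\rho_lh(s_l)$.
Therefore
\begin{equation}\label{eq:hom}
h(o(s_1,\dots,s_k))=\rho_1h(s_1)+\dots+\rho_kh(s_k).
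\end{equation}
The same indices $j,j_1,\dots,j_k$ can be used for the terms $z_1,\dots,z_k$ in place of $s_1,\dots,s_k$.
So $\rho_l$ is the $l$th coordinate of $h(o(z_1,\dots,z_k))$, and it depends only on $o$ and $l$.

Assign $(\rho_1,\dots,\rho_k)$ to $o$.
By (\ref{eq:hom}), $h(t)$ is the value of $t$ under $z_i\mapsto v_i$.
By (b), every identity of $\V$ holds under this assignment.
Any assignment of the generators in any $R$-module is the image of this one under an $R$-linear map, and such a map preserves the operations.
So we have a linear model.
The construction is effective, since the inverse of a unit can be found by search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We use Theorem \ref{thm:reflection}.

($\Rightarrow$)
Let $(f,g)$ be a reflection from $V_R$ to $T_\V$.
Let $t^f$ be the result of substituting $f(v_i)$ for each $z_i$ in $t$, and put $\gamma(t)=g(t^f)$.
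If $z_i\in\cl(W)$, then $f(v_i)\in\cl\{w^f:w\in W\}$, and so $v_i\in\cl(\gamma[W])$.
Now Lemma \ref{lem:rigid} gives a linear model.

($\Leftarrow$)
List the elements of $V_R$ as $u_0,u_1,\dots$.
Let $f(u)=z_k$ for the least $k$ with $u=u_k$, and let $g(t)$ be the value of $t$ in the linear model under $z_k\mapsto u_k$.
Suppose that $z_k\in\cl(W)$.
The module $V_R/\cl(g[W])$ is a $\V$-algebra in which every $w\in W$ takes the value $0$.
Hence $z_k$ takes the value $0$ there, which means $u_k\in\cl(g[W])$.
\end{proof}

\begin{example}
Consider the following problems about presented groups.
\begin{itemize}
\item An abelian group $G$ is not $p$-divisible; a witness is an element outside $pG$.
\item An abelian group is not a torsion group; a witness is an element of infinite order.
\item A group is not perfect; a witness is an element outside the commutator subgroup.
\end{itemize}
They are equivalent to $\NZ_R$ for $R=\F_p,\Q,\Z$, respectively.
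Indeed, in each case the closure operator is the pullback of that of $V_R$ along the evident map $\pi$ from words to vectors, and one can compute for each $u\in V_R$ a word $\sigma(u)$ with $R\pi(\sigma(u))=Ru$.
The maps $\pi$ and $\sigma$ give reflections in both directions.
By Theorem \ref{thm:main}, the problems in the first two items form an infinite antichain as $p$ ranges over the primes, and the third lies strictly above them all.
\end{example}

\subsection{Between $\forall^\infty\forall$ and $\exists\forall$}

We next locate these problems relative to the quantifier-patterns.
The following is a special form of amalgamability \cite{Kih1}.

\begin{definition}
A formula $\psi$ is {\em monotone} if, after a computable translation of witnesses in both directions, its witnesses are elements of $\om^\om$, and every function pointwise above a witness for $\psi(x)$ is again a witness for $\psi(x)$.
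\end{definition}

For example, ${\sf Bdd}$ is monotone.

\begin{prop}\label{prop:lower}
If $R\neq0$, then ${\sf Bdd}\lm\NZ_R$.
If $R$ is also Dedekind-finite, then $\NZ_R\not\lc\psi$ for every monotone $\psi$.
\end{prop}

\begin{proof}
For the first assertion, let $\eta(x)$ enumerate $\{v_n:\exists t.\ n<x(t)\}$.
An upper bound $k$ for $x$ gives the witness $v_k$.
Conversely, the largest index in the support of a witness is an upper bound for $x$.

For the second assertion, suppose that $\eta,r_-,r_+$ is a reduction to $\psi$.
Put $\alpha_i=r_-(v_i,0^\infty)$ for $i<2$, and let $\alpha=\max(\alpha_0,\alpha_1)$ pointwise.
Then $\alpha$ is a witness for $\psi(\eta(0^\infty))$.
So $u=r_+(\alpha,0^\infty)$ is defined, and it is determined by the first $N$ values of the two arguments, for some $N$.
By Lemma \ref{lem:exchange}, $v_0\in Ru$ implies $Ru=Rv_0$.
Hence $v_i\notin Ru$ for some $i<2$.

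Choose $x$ with $E_x=\{u\}$ that begins with at least $N$ zeros, and with so many zeros that $\beta=r_-(v_i,x)$ agrees with $\alpha_i$ below $N$.
Since $\beta$ is a witness for $\psi(\eta(x))$, so is $\max(\alpha,\beta)$.
The latter agrees with $\alpha$ below $N$, so $r_+(\max(\alpha,\beta),x)=u$.
But $u$ is not a witness for $x$.
\end{proof}

\begin{example}
Dedekind-finiteness cannot be omitted from Theorem \ref{thm:main}.
Let $L_p$ be the $\F_p$-algebra with generators $a_0,a_1,b_0,b_1$ and relations $b_ia_j=\delta_{ij}$.
This is a nonzero computable ring.
Since $b_i(a_0u_0+a_1u_1)=u_i$, every finite set of vectors lies effectively in a cyclic submodule.
List all vectors as $u_0,u_1,\dots$, and let $\eta(x)(t)$ be the largest $n\leq t$ such that $u_0,\dots,u_{n-1}$ have appeared in $\cl(E_x)$ by stage $t$.
A witness $u_n$ gives the upper bound $n$ for $\eta(x)$.
From an upper bound $k$ we get a witness, namely a generator of a cyclic submodule containing $u_0,\dots,u_k$.
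Thus $\NZ_{L_p}\equiv_{\sf m}{\sf Bdd}$ for every $p$, although there is no homomorphism between $L_2$ and $L_3$.
\end{example}

The forward conversion $r_-$ is also essential.
Without it, every $\exists\forall$-formula reduces to ${\sf Bdd}$, by recording the stages at which the least unrefuted candidate changes.
All the problems $\NZ_R$ with $R\neq0$ would then be equivalent.

For an upper bound, we use the $\exists\forall$-formula ${\sf DisConn}$ from \cite{Kih1,Kih2}.
It says that a countable graph is disconnected, and a witness is a pair of vertices in different components.

\begin{prop}\label{prop:upper}
For every variety $\V$, we have $\NT(\V)\lm{\sf DisConn}$ and ${\sf DisConn}\not\lc\NT(\V)$.
\end{prop}

\begin{proof}
Let $D$ be the closure space on $\om^2$ in which $\cl(W)$ is the equivalence relation generated by $W$.
Then $\Prp_D\lm{\sf DisConn}$.
Indeed, take $\om$ as a set of vertices, and add a new vertex adjacent to $n$ and $m$ whenever $(n,m)$ is enumerated.
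In a witness, a new vertex can be replaced by one of its neighbours.

Identify $T_\V$ with $\om$.
The maps $t\mapsto(t,0)$ and $(t,t')\mapsto t-t'$, where $0$ is the zero term, form a reflection from $T_\V$ to $D$.
This proves the first assertion.

For the second, suppose that $(f,g)$ is a reflection from $D$ to $T_\V$.
For $\ep\in\{0,1\}^5$, put
\[w_\ep=\ep_1f(0,1)+\dots+\ep_5f(0,5).\]
For $1\leq i\leq5$, let $W_i$ consist of those $w_\ep$ for which the pair $g(w_\ep)$ does not contain $i$.
Then $(0,i)\notin\cl(g[W_i])$, so $f(0,i)\notin\cl(W_i)$.
If $\ep$ and $\ep'$ differ exactly in place $i$, it follows by cancellation that $w_\ep$ and $w_{\ep'}$ are not both in $W_i$.
Hence $g(w_\ep)$ contains $i$ for at least $16$ values of $\ep$.
This gives at least $80$ incidences, while $32$ pairs have at most $64$ entries.
\end{proof}

\subsection{Groups: Exponent and commutativity}

Let ${\rm B}_n$ be the variety of groups satisfying $z^n=1$, where $n\geq1$.

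\begin{theorem}\label{thm:groups}
\begin{enumerate}
\item For every nontrivial variety $\V$ of groups,
\[\comp{\forall^\infty\forall}<_{\sf m}\NT(\V)<_{\sf m}\comp{\exists\forall},\]
and $\NT(\V)$ is not complete for any quantifier-pattern.
The same holds for $\NZ_R$ whenever $R$ is nonzero and Dedekind-finite.
\item $\NT({\rm B}_m)\lm\NT({\rm B}_n)$ iff $m$ divides $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The variety $\V$ contains a group of some prime order $p$, so it has a linear model over $\F_p$.
Hence $\NZ_{\F_p}\lm\NT(\V)$.
The strict inequalities, for $\NT(\V)$ and for $\NZ_R$, now follow from Propositions \ref{prop:lower} and \ref{prop:upper}.
In particular, these problems are classically $\Sigma_2$-complete.
The complete formula of a pattern is classically complete at the level of that pattern, so only $\Sigma_2$ patterns need to be considered.
These are excluded by Fact \ref{fact:patterns}.

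(2) If $m$ divides $n$, then ${\rm B}_m\subseteq{\rm B}_n$, and the identity maps on terms form a reflection.
Conversely, a reduction gives $\NZ_{\Z/m}\lm\NT({\rm B}_m)\lm\NT({\rm B}_n)$.
By Theorem \ref{thm:linear}, ${\rm B}_n$ has a linear model over $\Z/m$, so $n=0$ in $\Z/m$.
\end{proof}

The varieties of groups and of abelian groups have the same linear models.
Their problems can nevertheless be separated, by combining Lemma \ref{lem:rigid} with the quaternion group $Q_8=\{\pm1,\pm\mathbf{i},\pm\mathbf{j},\pm\mathbf{k}\}$.

\begin{theorem}
$\NT({\rm Ab})\lm\NT({\rm Grp})$, but $\NT({\rm Grp})\not\lc\NT({\rm Ab})$.
\end{theorem}

\begin{proof}
The reduction is given by the identity maps on terms.
Suppose that there is a reflection in the other direction.
Let $\Phi$ be the free group on $v_0,v_1,\dots$.
Substituting as in the proof of Theorem \ref{thm:linear}, we obtain $\gamma\colon T_{\rm Ab}\to\Phi$ such that $z_m\in\cl(W)$ implies that $v_m$ is in the normal closure of $\gamma[W]$.
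Thus every homomorphism $\lambda\colon\Phi\to Q_8$ satisfies:
\begin{equation}\label{eq:test}
\mbox{if $z_m\in\cl(W)$ and $\lambda(v_m)=-1$, then $\lambda(\gamma(w))\neq1$ for some $w\in W$.}
\end{equation}

We apply $\gamma$ only to sums $y=\sum c_iz_i$ in which some $c_j$ is $1$, and we represent each such sum by a fixed term $z_j-t$ with $j\notin\var(t)$.
The composite of $\gamma$ with the natural map $\Phi\to V_{\Z/4}$ satisfies (\ref{eq:star}).
By Lemma \ref{lem:rigid},
\begin{equation}\label{eq:mod4}
\mbox{the image of $\gamma(y)$ in $V_{\Z/4}$ has the form }\textstyle\sum\pm c_iv_i.
\end{equation}
Let $\Phi^2$ be the subgroup generated by all squares, which is the kernel of $\Phi\to V_{\Z/2}$.
For $s\in\Phi^2$ we have $\lambda(s)=\pm1$, and this value does not change when we change the signs of the elements $\lambda(v_i)$.
Call an index {\em auxiliary} if it is not $1$, $2$ or $3$.
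We consider only homomorphisms $\lambda$ with $\lambda(v_j)=\pm1$ for all auxiliary $j$.

(a) {\em If $y$ has coefficients $\pm1$ on a set $J$ of auxiliary indices and $0$ elsewhere, then $\lambda(\gamma(y))=\prod_{j\in J}\lambda(v_j)$.}
By (\ref{eq:mod4}), $\gamma(y)=(\prod_{j\in J}v_j)s$ with $s\in\Phi^2$.
We must show $\lambda(s)=1$, and we are free to change signs.
Pick $m\in J$, let $\lambda(v_m)=-1$, and let $\lambda(v_j)=1$ for the other $j\in J$.
If $J=\{m\}$, then (\ref{eq:test}) with $W=\{y\}$ gives $-\lambda(s)\neq1$.
In general, use $W=\{y\}\cup\{z_j:j\in J\setminus\{m\}\}$.
By the first case, $\lambda$ kills these $\gamma(z_j)$, so again $-\lambda(s)\neq1$.

For a nonempty $I\subseteq\{1,2,3\}$, put $z_I=\sum_{i\in I}z_i$.
For auxiliary $j$, use (\ref{eq:mod4}) to write $\gamma(z_j+2z_I)=v_js_{j,I}$ with $s_{j,I}\in\Phi^2$, and put $q_{j,I}=\lambda(s_{j,I})\in\{\pm1\}$.

(b) {\em The value $q_i=q_{j,\{i\}}$ does not depend on $j$, and $q_{j,I}=\prod_{i\in I}q_i$.}
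Take distinct auxiliary indices $m$, $j$ and $j_i$ for $i\in I$.
For $y=z_m+z_j-\sum_{i\in I}z_{j_i}$ we have
\[z_m=y-(z_j+2z_I)+\sum_{i\in I}(z_{j_i}+2z_i).\]
Choose the signs $\lambda(v_m)=-1$, $\lambda(v_j)=q_{j,I}$ and $\lambda(v_{j_i})=q_{j_i,\{i\}}$.
Then $\lambda$ kills $\gamma(z_j+2z_I)$ and every $\gamma(z_{j_i}+2z_i)$.
By (\ref{eq:test}) and (a), $-q_{j,I}\prod_{i\in I}q_{j_i,\{i\}}\neq1$.
Thus $q_{j,I}=\prod_{i\in I}q_{j_i,\{i\}}$, and the case $|I|=1$ gives the independence.

(c) {\em If $\prod_{i\in I}\lambda(v_i)=\pm1$, then $\prod_{i\in I}q_i=1$.}
By (\ref{eq:mod4}), $\lambda(\gamma(z_I))=\pm1$.
Changing the sign of one $\lambda(v_i)$ with $i\in I$ if necessary, we may assume that this value is $1$.
Let $\lambda(v_0)=-1$.
Since $z_0\in\cl\{z_0+2z_I,\ z_I\}$, (\ref{eq:test}) gives $-q_{0,I}\neq1$.

By (\ref{eq:mod4}), $s_{0,\{i\}}$ equals $v_i^2$ or $v_i^2v_0^2$ modulo commutators and fourth powers.
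In $Q_8$, fourth powers are trivial and commutators are central.
Hence there are exponents $b^i_{kl}=b^i_{lk}\in\{0,1\}$, independent of $\lambda$, such that
\[q_i=\lambda(v_i)^2\prod_{1\leq k<l\leq3}[\lambda(v_k),\lambda(v_l)]^{b^i_{kl}}.\]
Let $\{i,k,l\}=\{1,2,3\}$, and apply (c) three times.
\begin{itemize}
\item Sending $(v_i,v_k,v_l)$ to $(1,\mathbf{i},\mathbf{j})$ and taking $I=\{i\}$ gives $b^i_{kl}=0$.
\item Sending $(v_i,v_k,v_l)$ to $(\mathbf{i},\mathbf{i},\mathbf{j})$ and taking $I=\{i,k\}$ then gives $b^i_{il}=b^k_{kl}$.
\item Sending $(v_1,v_2,v_3)$ to $(\mathbf{i},\mathbf{j},\mathbf{k})$ and taking $I=\{1,2,3\}$ gives $q_1q_2q_3=1$.
\end{itemize}
In the last case, however, the six remaining exponents cancel in pairs, so $q_1q_2q_3=\mathbf{i}^2\mathbf{j}^2\mathbf{k}^2=-1$.
This is a contradiction.
\end{proof}

\section{The structure of natural degrees}

\subsection{Universality}

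The combinatorial construction in the next proof is the one behind the universality of the homomorphism order on disjoint unions of directed cycles; see \cite{FHLN17}.

\begin{theorem}\label{thm:universal}
For every partial order $\preceq$ on $\om$, there are nonzero finite commutative rings $R_n$ such that
\[m\preceq n\iff\NZ_{R_m}\lm\NZ_{R_n}\iff\NZ_{R_m}\lc\NZ_{R_n}.\]
\end{theorem}

\begin{proof}
Let $p_0,p_1,\dots$ be the primes, and put
\[d(n)=\prod\{p_k:k\leq n,\ n\preceq k\},\qquad A_n=\{d(k):k\leq n,\ k\preceq n\},\qquad R_n=\prod_{a\in A_n}\F_{2^a}.\]
A homomorphism from a finite product of fields to a field factors through one of the projections, and $\F_{2^a}$ embeds into $\F_{2^b}$ iff $a$ divides $b$.
So by Theorem \ref{thm:main}, each of the two reducibilities holds iff every element of $A_m$ is a multiple of an element of $A_n$.

Suppose that this condition holds.
Then $d(m)$ is a multiple of $d(k)$ for some $k\preceq n$.
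Hence $p_k$ divides $d(m)$, and $m\preceq k\preceq n$.

Conversely, suppose that $m\preceq n$, and take $d(k)\in A_m$ with $k\preceq m$.
If $k\leq n$, then $d(k)\in A_n$.
If $k>n$, then every $l\leq n$ with $n\preceq l$ satisfies $l\leq k$ and $k\preceq l$.
So $d(k)$ is a multiple of $d(n)\in A_n$.
\end{proof}

For a finite ring $R$ and a variety $\V$ with finitely many operations and axioms, Theorem \ref{thm:linear} decides whether $\NZ_R\lm\NT(\V)$ by a finite search.
Over $\Z$, this is no longer possible.

\begin{cor}\label{cor:H10}
No algorithm decides, given a finite axiomatization of a variety $\V$, whether $\NT({\rm Ab})\lm\NT(\V)$.
\end{cor}

\begin{proof}
Given $P\in\Z[t_1,\dots,t_k]$, let $\V$ be the variety of abelian groups with $k$ commuting endomorphisms that satisfy $P=0$.
Its linear models over $\Z$ are the integer zeros of $P$.
Apply Theorem \ref{thm:linear} and the unsolvability of Hilbert's tenth problem \cite{Mat70}.
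\end{proof}

\subsection{Wadge reducibility and Martin's conjecture}

For $\Pi_2$ formulas, witnesses can be computed from the instance.
So $\lc$ is then the usual Wadge reducibility, which is a well-quasi-order on Borel sets.
We now determine its complexity on $\Sigma_2$ formulas.

A $\Sigma_2$ formula over $2^\om$ with a parameter has the form $\exists n.\ x\in C_n$, where the $C_n\subseteq2^\om$ are closed.
We code it by a sequence of binary trees, so these formulas form a standard Borel space.
An analytic quasi-order is {\em complete} if every analytic quasi-order is Borel reducible to it \cite{LR05}.

\begin{fact}[Brooke-Taylor, Calderoni and Miller \cite{BCM20}]\label{fact:fields}
Embeddability between countable fields of any fixed characteristic other than $2$ is a complete analytic quasi-order.
\end{fact}

\begin{theorem}\label{thm:analytic}
The relation $\lc$ on $\Sigma_2$ formulas over $2^\om$ is a complete analytic quasi-order.
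Every analytic quasi-order is already Borel reducible to $\lc$ on the problems $\NZ_F$, where $F$ is a countable field.
\end{theorem}

\begin{proof}
Consider two formulas given by $(C_n)$ and $(D_m)$.
A continuous $\eta\colon2^\om\to2^\om$ has a real code.
A suitable $r_-$ exists iff there is a set $H$ of triples $(n,\sigma,m)$, with $\sigma\in2^{<\om}$, such that
\begin{itemize}
\item for each $n$, the cylinders $[\sigma]$ with $(n,\sigma,m)\in H$ for some $m$ cover $C_n$, and
\item $C_n\cap[\sigma]\subseteq\eta^{-1}[D_m]$ for each $(n,\sigma,m)\in H$.
\end{itemize}
The existence of $r_+$ is expressed in the same way, with the sets $C_n$ and $\eta^{-1}[D_m]$ interchanged.
By compactness, all these conditions are arithmetical in the codes.
Hence $\lc$ is analytic.

The set $E_x$ depends only on which values of $x$ are zero, so $\NZ_F$ is equivalent to its restriction to $2^\om$.
The map from $F$ to a code of this restriction is Borel.
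By Theorem \ref{thm:main}, $\NZ_F\lc\NZ_K$ iff $K$ embeds into $F$.
The converse of a complete analytic quasi-order is complete, so Fact \ref{fact:fields} finishes the proof.
\end{proof}

In particular, there is a Borel assignment $\varphi\mapsto F_\varphi$ of fields to $\Sigma_2$ formulas over $2^\om$ such that $\varphi\lc\psi$ iff $\NZ_{F_\varphi}\lc\NZ_{F_\psi}$.
Moreover, $\equiv_{\sf c}$ is a complete analytic equivalence relation, so these degrees cannot be classified by countable structures up to isomorphism; see \cite{LR05}.

Next we consider naturalness in the sense of \cite{KM18}.
For a countable field $F$ and an oracle $Z$, let $N_F(Z)$ be the index version of $\NZ_F$ relative to $F\oplus Z$.
The operator $N_F$ is uniformly order preserving.
Indeed, from an index of a Turing reduction of $Z$ to $Z'$, one computes a reduction of $N_F(Z)$ to $N_F(Z')$ that leaves witnesses unchanged.
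We say that $N_F$ reduces to $N_K$ {\em on a cone} if there is an oracle $C$ such that, for all $Z\geq_TC$, $N_F(Z)$ reduces to $N_K(Z)$ by $C$-computable maps.

\begin{cor}\label{cor:cone}
For countable fields $F$ and $K$, $N_F$ reduces to $N_K$ on a cone iff $K$ embeds into $F$.
\end{cor}

\begin{proof}
An embedding gives a reflection from $V_F$ to $V_K$, and we let $C$ compute $F$, $K$ and this reflection.
Conversely, take $Z$ in the cone that computes $F$ and $K$.
Membership in a finitely generated subspace of $V_F$ is $Z$-decidable.
So Proposition \ref{prop:index}, relativized to $Z$, gives a reflection.
By Theorems \ref{thm:reflection} and \ref{thm:main}, $K$ embeds into $F$.
\end{proof}

If we forget the witnesses, all the operators $N_F$ have the same degree on a cone, that of the complete $\Sigma_2$ set.
With witnesses, this single point of the almost linear order of \cite{KM18} contains a copy of every analytic quasi-order.

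\subsection{Higher levels}

Rigidity also occurs for a natural $\Sigma_3$ problem.
Let an instance $x$ code a sequence $(\lambda_n)$ of linear forms on $V_F$ by listing the values $\lambda_n(v_i)$.
The following formula says that the sequence does not converge pointwise to zero:
\[{\sf NonNull}_F:\quad\exists u\in V_F\ \exists^\infty n.\ \lambda_n(u)\neq0.\]
The non-witnesses form a subspace $U_x$.
Classically one may take $u$ to be a basis vector, so the problem is $\Sigma_3$-complete.

\begin{prop}
For countable fields $F$ and $K$, ${\sf NonNull}_F\lc{\sf NonNull}_K$ iff $K$ embeds into $F$.
For finite fields, the same holds for $\lm$.
\end{prop}

\begin{proof}
Suppose that $K\subseteq F$.
Fix a $K$-linear surjection $g\colon V_K\to V_F$ and the coordinate forms $\mu_k\colon F\to K$ of a basis of $F$ over $K$.
Send $(\lambda_n)$ to the family $(\mu_k\circ\lambda_n\circ g)_{n,k}$.
An element of $F$ has only finitely many nonzero coordinates, so $w$ is a witness for the new instance iff $g(w)$ is a witness for the old one.
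Take $r_+=g$, and let $r_-$ be a right inverse of $g$.
For finite fields, all of this is computable.

Conversely, let $\eta,r_-,r_+$ be a reduction.
Every finite string extends to an instance $x$ for which $U_x$ is any prescribed finite-dimensional subspace $U$.
To see this, let the later forms list, each infinitely often, countably many forms whose common kernel is $U$.

We build an increasing sequence of strings, treating each nonzero $u\in V_F$ and each $w\in V_K$ at some step.
For $u$, extend the current string so that it determines a value of $r_-(u,\cdot)$, and call this value $f(u)$.
This is possible because $u$ is a witness for some extension.
For $w$, if some extension determines a value of $r_+(w,\cdot)$ in $V_F$, pass to such an extension and call the value $g(w)$.
Otherwise put $g(w)=0$.
Also put $f(0)=0$.

Let $W$ be finite and $u\notin\cl(g[W])$.
Take a string in the sequence by which $u$ and all $w\in W$ have been treated, and extend it to $x$ with $U_x=\cl(g[W])$.
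Then $f(u)\notin U_{\eta(x)}$.
If some $w\in W$ were a witness for $\eta(x)$, then $r_+(w,x)$ would be defined and equal to $g(w)\in U_x$, which is impossible.
So $W\subseteq U_{\eta(x)}$, and $f(u)\notin\cl(W)$.
Thus $(f,g)$ is a reflection, and $K$ embeds into $F$ by Theorems \ref{thm:reflection} and \ref{thm:main}.
\end{proof}

At an arbitrary level, we obtain universality by taking disjoint sums.

\begin{theorem}\label{thm:higher}
Let $\Gamma$ be $\Sigma_n$ with $n\geq2$, or $\Pi_n$ with $n\geq3$.
Among the $\Gamma$-formulas that are classically $\Gamma$-complete, every countable partial order embeds into $\lm$.
If parameters are allowed, every analytic quasi-order is Borel reducible to $\lc$ on these formulas.
\end{theorem}

\begin{proof}
We first construct a monotone $\Gamma$-formula $\psi_\Gamma$ that is classically $\Gamma$-complete.
Start with $\psi_{\Pi_1}=\comp{\forall}$ and $\psi_{\Pi_2}=\comp{\forall\exists}$.
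For a true instance of either, every function may be counted as a witness.
Using the prefixing operation of \cite{Kih2}, put $\psi_{\Sigma_{n+1}}=\forall^\infty\psi_{\Pi_n}$ and $\psi_{\Pi_{n+1}}=\forall\psi_{\Sigma_n}$.
Both steps preserve monotonicity, since a threshold for $\forall^\infty$ can be increased.
They also preserve classical completeness, since $\exists a\,\theta(a)$ is equivalent to $\forall^\infty b\,\exists a\leq b\ \theta(a)$ and $\Pi_n$ is closed under bounded quantification.

Let $\varphi_R=\NZ_R\oplus\psi_\Gamma$, where the first value of an instance selects the summand.
Both summands reduce to the complete formula for the alternating pattern of level $\Gamma$.
Hence $\varphi_R$ is equivalent to a $\Gamma$-formula, and it is classically $\Gamma$-complete.

Let $R$ be nonzero and Dedekind-finite.
We claim that $\varphi_R$ reduces to $\varphi_S$ iff $\NZ_R$ reduces to $\NZ_S$, for each of the two reducibilities.
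The implication from right to left is clear.
For the other, let $\eta$ reduce $\NZ_R$ to $\varphi_S$.
For some $N$, $\eta$ selects the same summand on all instances that begin with $N$ zeros.
By delaying enumerations, $\NZ_R$ reduces to its restriction to these instances.
So it reduces to $\NZ_S$ or to $\psi_\Gamma$, and the latter is excluded by Proposition \ref{prop:lower}.
The theorem now follows from Theorems \ref{thm:universal} and \ref{thm:analytic}.
\end{proof}

\section{Open Questions}

Theorem \ref{thm:reflection} turns the comparison of nontriviality problems into a question of algebra.
We have solved it in general only when the problem being reduced concerns modules over a Dedekind-finite ring.

\begin{question}
Is there a proper variety $\V$ of groups with $\NT(\V)\equiv_{\sf c}\NT({\rm Grp})$?
More generally, when do two varieties of groups have the same degree?
\end{question}

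\begin{question}
Is there a ring-theoretic description of the relation $\NZ_R\lc\NZ_S$ that is valid for all countable rings?
\end{question}

Our rigid examples are $\Sigma_2$ or $\Sigma_3$ problems, while those at the other levels are formed by disjoint sums.
It would be interesting to find a natural rigid family at the level $\Pi_3$.

\begin{question}
Does the degree of the problem ``a presented vector space over $F$ is infinite-dimensional'' determine the field $F$ up to bi-embeddability?
\end{question}

\begin{thebibliography}{99}

\bibitem{BOP18}
L.~Barto, J.~Opr\v{s}al and M.~Pinsker, The wonderland of reflections, {\em Israel J. Math.} 223 (2018), 363--398.

\bibitem{BCR20}
I.~Bilanovic, J.~Chubb and S.~Roven, Detecting properties from descriptions of groups, {\em Arch. Math. Logic} 59 (2020), 293--312.

\bibitem{BCM20}
A.~D. Brooke-Taylor, F.~Calderoni and S.~K. Miller, Invariant universality for quandles and fields, {\em Fund. Math.} 251 (2020); arXiv:1706.08142.

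\bibitem{Fau02}
C.-A. Faure, An elementary proof of the fundamental theorem of projective geometry, {\em Geom. Dedicata} 90 (2002), 145--151.

\bibitem{Fau04}
C.-A. Faure, Morphisms of projective spaces over rings, {\em Adv. Geom.} 4 (2004), 19--31.

\bibitem{FHLN17}
J.~Fiala, J.~Hubi\v{c}ka, Y.~Long and J.~Ne\v{s}et\v{r}il, Fractal property of the graph homomorphism order, {\em European J. Combin.} 66 (2017); arXiv:1606.07881.

\bibitem{Gui83}
D.~R. Guichard, Automorphisms of substructure lattices in recursive algebra, {\em Ann. Pure Appl. Logic} 25 (1983), 47--58.

\bibitem{Hig56}
P.~J. Higgins, Groups with multiple operators, {\em Proc. London Math. Soc.} (3) 6 (1956), 366--416.

\bibitem{Kih1}
T.~Kihara, Many-one reducibility with realizability, arXiv:2403.16027, 2024.

\bibitem{Kih2}
T.~Kihara, The arithmetical hierarchy: a realizability-theoretic perspective, arXiv:2410.15795, 2024.

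\bibitem{KM18}
T.~Kihara and A.~Montalb\'an, The uniform Martin's conjecture for many-one degrees, {\em Trans. Amer. Math. Soc.} 370 (2018); arXiv:1608.05065.

\bibitem{Lev73}
L.~A. Levin, Universal sequential search problems, {\em Problemy Peredachi Informatsii} 9 (1973), 115--116.

\bibitem{LR05}
A.~Louveau and C.~Rosendal, Complete analytic equivalence relations, {\em Trans. Amer. Math. Soc.} 357 (2005), 4839--4866.

\bibitem{Mat70}
Yu.~V. Matiyasevich, Enumerable sets are Diophantine, {\em Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.

\bibitem{Shp10}
V.~Shpilrain, Search and witness problems in group theory, {\em Groups Complex. Cryptol.} 2 (2010), 231--246.

\bibitem{Vel09}
W.~Veldman, The fine structure of the intuitionistic Borel hierarchy, {\em Rev. Symb. Log.} 2 (2009), 30--101.

\bibitem{Wad83}
W.~W. Wadge, {\em Reducibility and Determinateness on the Baire Space}, Ph.D. thesis, University of California, Berkeley, 1983.

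\end{thebibliography}

\end{document}
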